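\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill $\square$ \vskip 4mm}
\newcommand{\ot}{\otimes}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Mn}{{\cal M}_n(k)}
\newcommand{\Pent}{\underline{Pent}}

\begin{document}
\title{Pentagon equation, cancellation and a short proof of the
classification theorem for finite dimensional Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Militaru proved that, over any field $k$, the isomorphism classes of
$n$-dimensional Hopf algebras correspond bijectively to the
$GL_n(k)$-orbits of invertible solutions $R\in \Mn\ot\Mn$ of length $n$
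of the equation $R^{12}R^{13}R^{23}=R^{23}R^{12}$. We give a short proof
of this theorem, and of the accompanying Structure Theorem, using only
linear algebra and the axioms of a Hopf algebra. The main step is to
cancel the injective map $x\ot v\mapsto (1\ot x)R(1\ot v)$ from one
identity. Neither the Fundamental Theorem for Hopf modules nor the
bijectivity of the antipode is assumed.
\end{abstract}

\section*{Introduction}
The multiplication and the comultiplication of a Hopf algebra can be
stored in a single operator, $x\ot y\mapsto xy_{(1)}\ot y_{(2)}$, and the
bialgebra axioms then imply a single relation, the pentagon equation
$R^{12}R^{13}R^{23}=R^{23}R^{12}$ (see \cite{BS}, \cite{Kashaev},
\cite{Street}). In finite dimension the process can be reversed. This was
shown for unitary operators by S. Baaj and G. Skandalis
\cite[Theorem 4.10]{BS}, and over an arbitrary field by A. A. Davydov
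\cite{Davydov} and G. Militaru \cite{Militaru}. The left coefficients of
an invertible solution $R\in\Mn\ot\Mn$ form a Hopf algebra $P(n,R)$.
Militaru's Structure Theorem says that all finite dimensional Hopf
algebras arise in this way. His Classification Theorem says that
$R\mapsto P(n,R)$ matches the conjugacy classes of solutions of length
$n$ with the isomorphism classes of Hopf algebras of dimension $n$.

The proof in \cite{Militaru} passes through the Heisenberg double,
Hopf modules, Morita theory and the Skolem--Noether theorem. The shortest
earlier route that we know is the one in
\cite[Sections 3 and 5]{Davydov}, which is also the one recalled in the
recent paper \cite{CJ}. It builds two bialgebras and a pairing between
them, verifies the counit and antipode axioms, makes $k^n$ a left-right
Hopf module, and applies the Fundamental Theorem for Hopf modules. Both
proofs use that theorem in a form involving $S^{-1}$. They therefore rest
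also on the theorem of Larson and Sweedler \cite{LS} that a finite
dimensional Hopf algebra has a bijective antipode.

We shall prove the two theorems without quoting any of these results.
In Theorem~\ref{th:hopf} the coassociativity, the counit and the antipode
of $P=P(n,R)$ are all read off from one isomorphism of algebras. For
$V=k^n$ we then consider the map
$$
T:P\ot V\to P\ot V,\qquad T(x\ot v)=(1\ot x)R(1\ot v).
$$
It is visibly a composite of two bijections. Cancelling it from one
identity shows that $V$ is freely generated over $P$ by vectors fixed by
$R$ (Theorem~\ref{th:free}). In such a basis $R^{-1}$ is just
multiplication by the coproduct of $P$, so $P$ determines $R$ up to
conjugacy. The Structure Theorem (Theorem~\ref{th:structure}) and the
Classification Theorem (Theorem~\ref{th:class}) follow once we have
written down one solution for each Hopf algebra.

The theorems themselves are not new. The construction of $P$ is that of
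Baaj and Skandalis. Its counit and antipode, and the idea of obtaining
its unit from finite dimensionality, are in \cite{Davydov} and
\cite{Militaru}. Theorem~\ref{th:free} is an instance of the Fundamental
Theorem \cite{LS}, and our cancellation is in the spirit of the
descent arguments for Hopf modules in \cite{Schneider}. What we contribute
is the direct argument through $T$, with the sides chosen so that an
inverse of the antipode is never needed.

\section{Preliminaries}
We work over an arbitrary field $k$. Algebras are associative, with
$1\neq 0$. We write $\Delta(x)=x_{(1)}\ot x_{(2)}$, and
$(f*g)(x)=f(x_{(1)})g(x_{(2)})$ for the convolution. A Hopf algebra is a
bialgebra whose identity map has a convolution inverse $S$. Counits and
antipodes are unique, so an algebra isomorphism between Hopf algebras that
respects $\Delta$ is an isomorphism of Hopf algebras. If $P$ is finite
dimensional, a linear map $\Delta:P\to P\ot P$ is coassociative with counit
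$\varepsilon$ exactly when $(P^*,*)$ is associative with unit
$\varepsilon$.

Let $A$ be an algebra. Any $R\in A\ot A$ can be written as
\begin{equation}\label{eq:R}
R=\sum_{i=1}^m a_i\ot b_i
\end{equation}
with both families $(a_i)$ and $(b_i)$ linearly independent. The number
$m=l(R)$ is the {\sl length} of $R$. The spans $P=P(A,R)$ of the $a_i$ and
$H=H(A,R)$ of the $b_i$ are the spaces of {\sl left} and {\sl right
coefficients}. They depend only on $R$: for example, $P$ is the smallest
subspace with $R\in P\ot A$. We abbreviate $P(\Mn,R)$ to $P(n,R)$.

\begin{definition}
A {\rm solution} over $A$ is an invertible element $R\in A\ot A$ with
\begin{equation}\label{eq:pent}
R^{12}R^{13}R^{23}=R^{23}R^{12}.
\end{equation}
The set of solutions of length $n$ over $\Mn$ is denoted by $\Pent_n$.
\end{definition}

Algebra automorphisms preserve solutions and their lengths. In particular
$GL_n(k)$ acts on $\Pent_n$ by ${}^uR=(u\ot u)R(u\ot u)^{-1}$.
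For a solution $R$ and a left $A$-module $V$ we put
$$
V^R=\{w\in V\mid R(1\ot w)=1\ot w \mbox{ in } A\ot V\}.
$$
As in \cite{Militaru}, we also put
$A^{R,r}=\{a\in A\mid (1\ot a)R=1\ot a\}$.

\section{The solutions and their fixed vectors}
In this section $R$ is a solution over an algebra $A$, written as in
(\ref{eq:R}), and
$$
\Delta:A\to A\ot A,\qquad \Delta(x)=R^{-1}(1\ot x)R .
$$
This is a unital algebra map. The pentagon equation can be read as
$(R^{12})^{-1}R^{23}R^{12}=R^{13}R^{23}$ or as
$R^{23}R^{12}(R^{23})^{-1}=R^{12}R^{13}$, that is,
\begin{align}
\sum_i\Delta(a_i)\ot b_i&=\sum_{i,j}a_i\ot a_j\ot b_ib_j,\label{eq:one}\\
\sum_i a_i\ot R(b_i\ot 1)R^{-1}&=\sum_{i,j}a_ia_j\ot b_i\ot b_j.\label{eq:two}
\end{align}

\begin{theorem}\label{th:hopf}
1) $P$ and $H$ are unital subalgebras of $A$, and $R^{-1}\in P\ot H$.\\
2) $P$ is a Hopf algebra of dimension $l(R)$ with comultiplication
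$\Delta$. Its counit and antipode are given by
$(\varepsilon\ot\Id)(R)=1$ and $(S\ot\Id)(R)=R^{-1}$.
\end{theorem}

\begin{proof}
1) By linear independence of the $a_i$ and of the $b_i$, equation
(\ref{eq:one}) gives $b_ib_j\in H$ and $\Delta(a_i)\in P\ot P$, while
(\ref{eq:two}) gives $a_ia_j\in P$. Left multiplication by $R$ thus maps
the finite dimensional space $P\ot H$ into itself. It is injective, hence
surjective. Since $P\ot H$ contains $R$, it contains $1\ot 1$, and then
$R^{-1}$. In particular $1\in P$ and $1\in H$.

2) For any algebra $B$, the map
$$
\Hom(P,B)\to B\ot H,\qquad f\mapsto\sum_i f(a_i)\ot b_i,
$$
is bijective, and by (\ref{eq:one}) it turns convolution into
multiplication. For $B=k$ this says that $(P^*,*)\cong H$. So $\Delta$ is
coassociative on $P$, with the counit $\varepsilon$ defined by
$\sum_i\varepsilon(a_i)b_i=1$. For $B=P$, the maps $\Id$ and
$\varepsilon(\cdot)1$ go to $R$ and $1\ot 1$. So the map $S$ that goes to
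$R^{-1}$ is the convolution inverse of $\Id$.

It remains to see that $\varepsilon$ is an algebra map. From
$\Delta(1)=1\ot 1$ we get $\varepsilon(1)=1$. Applying $\varepsilon$ to
the first factor of (\ref{eq:two}) gives
$$
\sum_{i,j}\varepsilon(a_ia_j)\,b_i\ot b_j=R(1\ot 1)R^{-1}=1\ot 1
=\sum_{i,j}\varepsilon(a_i)\varepsilon(a_j)\,b_i\ot b_j,
$$
so $\varepsilon(a_ia_j)=\varepsilon(a_i)\varepsilon(a_j)$.
\end{proof}

The next theorem is the main step.

\begin{theorem}\label{th:free}
For every left $A$-module $V$, the map
$$
\mu:P\ot V^R\to V,\qquad \mu(x\ot w)=xw,
$$
is bijective.
\end{theorem}

\begin{proof}
Define $T:P\ot V\to P\ot V$ by
$$
T(x\ot v)=(1\ot x)R(1\ot v)=\sum_i a_i\ot xb_iv .
$$
Since $(1\ot x)R=R\Delta(x)$, we have
$T(x\ot v)=R(x_{(1)}\ot x_{(2)}v)$. The map
$x\ot v\mapsto x_{(1)}\ot x_{(2)}v$ has the inverse
$x\ot v\mapsto x_{(1)}\ot S(x_{(2)})v$, and $R$ is invertible in $P\ot H$.
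Hence $T$ is bijective.

For $w\in V^R$ we have $T(x\ot w)=1\ot xw$. Thus $T=1\ot\mu$ on
$P\ot V^R$, and $\mu$ is injective.

Now let $v\in V$, and choose $v_1,\dots,v_m\in V$ with
$T(\sum_p a_p\ot v_p)=1\ot v$, that is,
\begin{equation}\label{eq:pre}
\sum_{i,p}a_i\ot a_pb_iv_p=1\ot v .
\end{equation}
Apply $\Delta\ot\Id$ to (\ref{eq:pre}) and use (\ref{eq:one}). Compare the
result with (\ref{eq:pre}) itself, with a factor $1$ inserted in the
middle:
$$
\sum_{i,j,p}a_i\ot a_j\ot a_pb_ib_jv_p=1\ot 1\ot v
=\sum_{i,p}a_i\ot 1\ot a_pb_iv_p .
$$
If $T^{13}$ denotes $T$ acting on the outer factors of $P\ot P\ot V$, this
reads
$$
T^{13}\Bigl(\sum_p a_p\ot R(1\ot v_p)\Bigr)
=T^{13}\Bigl(\sum_p a_p\ot 1\ot v_p\Bigr).
$$
Cancel $T^{13}$. As the $a_p$ are independent, every $v_p$ lies in $V^R$.
Therefore $1\ot v=T(\sum_p a_p\ot v_p)=1\ot\mu(\sum_p a_p\ot v_p)$, and
$\mu$ is surjective.
\end{proof}

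The following Lagrange type formula is needed only for the dimension count
in the Structure Theorem.

\begin{corollary}\label{co:lagrange}
The multiplication $A^{R,r}\ot P\to A$ is bijective. In particular,
$\dim A=l(R)\dim A^{R,r}$ if $A$ is finite dimensional.
\end{corollary}

\begin{proof}
Inverting (\ref{eq:pent}) shows that $R^{-1}$ is a solution over
$A^{\rm op}$. By Theorem~\ref{th:hopf},
$P(A^{\rm op},R^{-1})\subseteq P(A,R)$. Exchanging the roles of the two
solutions gives equality. Apply Theorem~\ref{th:free} to $R^{-1}$ and to
the left $A^{\rm op}$-module $V=A$, for which $V^{R^{-1}}=A^{R,r}$.
\end{proof}

\section{The Structure Theorem and the Classification Theorem}
We first realize a given Hopf algebra, by means of the classical operator
from the Introduction.

\begin{proposition}\label{pr:real}
If $L$ is a Hopf algebra of dimension $n$, then $L\cong P(n,R)$ for some
$R\in\Pent_n$.
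\end{proposition}

\begin{proof}
Choose a basis $(e_i)$ of $L$, with dual basis $(e_i^*)$, and identify $L$
with the space of row vectors, on which $\Mn$ acts from the right. Define
$R\in\Mn\ot\Mn$ by
$$
(x\ot y)R=xy_{(1)}\ot y_{(2)} .
$$
Its inverse is $x\ot y\mapsto xS(y_{(1)})\ot y_{(2)}$. Both sides of
(\ref{eq:pent}) send $x\ot y\ot z$ to
$xy_{(1)}z_{(1)}\ot y_{(2)}z_{(2)}\ot z_{(3)}$. So $R$ is a solution.

Let $r(z)$ be the matrix of $x\mapsto xz$, so that $r:L\to\Mn$ is an
injective algebra map. Let $c_i$ be the matrix of
$y\mapsto e_i^*(y_{(1)})y_{(2)}$. Then $R=\sum_i r(e_i)\ot c_i$, and the
$c_i$ are independent because $\varepsilon(yc_i)=e_i^*(y)$. Hence
$l(R)=n$ and $P(n,R)=r(L)$. Finally,
$$
(1\ot r(z))R=R\bigl(r(z_{(1)})\ot r(z_{(2)})\bigr),
$$
since both sides send $x\ot y$ to $xy_{(1)}z_{(1)}\ot y_{(2)}z_{(2)}$. So
$r:L\to P(n,R)$ respects the comultiplications.
\end{proof}

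Theorem~\ref{th:hopf}, Corollary~\ref{co:lagrange} and
Proposition~\ref{pr:real} together give the Structure Theorem
\cite[Theorem 3.2]{Militaru}.

\begin{theorem}\label{th:structure}
Up to isomorphism, the finite dimensional Hopf algebras are exactly the
$P(n,R)$, with $n\geq 1$ and $R$ a solution over $\Mn$. Moreover,
$$
\dim P(n,R)=l(R)=\frac{n^2}{\dim\Mn^{R,r}} .
$$
\end{theorem}

Part 2) of the next theorem is the Classification Theorem
\cite[Theorem 3.3]{Militaru}. Part 1), which allows any length, can also
be deduced from \cite[Theorem 5.7]{Davydov}; compare \cite{CJ}.

\begin{theorem}\label{th:class}
Let $n\geq 1$.\\
1) Two solutions $R$, $R'$ over $\Mn$ have isomorphic Hopf algebras
$P(n,R)$ and $P(n,R')$ if and only if $R'={}^uR$ for some
$u\in GL_n(k)$.\\
2) The assignment $R\mapsto P(n,R)$ induces a bijection from the set of
$GL_n(k)$-orbits in $\Pent_n$ onto the set of isomorphism classes of
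$n$-dimensional Hopf algebras.
\end{theorem}

\begin{proof}
1) Put $P=P(n,R)$ and $P'=P(n,R')$, with comultiplications $\Delta$ and
$\Delta'$. If $R'={}^uR$, then $x\mapsto uxu^{-1}$ maps $P$ onto $P'$ and
carries $\Delta$ to $\Delta'$.

Conversely, let $f:P\to P'$ be an isomorphism of Hopf algebras, and let $V$
be the left $\Mn$-module of column vectors. For $v\in V$, $w\in V^R$ and
$y\in P$ we have $R(v\ot w)=v\ot w$ and $R^{-1}(1\ot y)=\Delta(y)R^{-1}$.
Hence
\begin{equation}\label{eq:normal}
R^{-1}(v\ot yw)=\Delta(y)(v\ot w),
\end{equation}
and likewise for $R'$. By Theorem~\ref{th:free}, $V^R$ and $V^{R'}$ both
have dimension $n/\dim P$. Choose a linear isomorphism $g:V^R\to V^{R'}$.
By the same theorem, the formula
$$
u(yw)=f(y)g(w)\qquad (y\in P,\ w\in V^R)
$$
defines an element $u\in GL_n(k)$, and $uy=f(y)u$ for all $y\in P$. Using
(\ref{eq:normal}) for $R$ and then for $R'$, we get
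$$
(u\ot u)R^{-1}(v\ot yw)=\Delta'(f(y))\bigl(uv\ot g(w)\bigr)
=R'^{-1}(u\ot u)(v\ot yw).
$$
The vectors $v\ot yw$ span $V\ot V$, so $R'={}^uR$.

2) For $R\in\Pent_n$ the Hopf algebra $P(n,R)$ has dimension $n$. The
induced map is well defined and injective by 1), and surjective by
Proposition~\ref{pr:real}.
\end{proof}

\begin{remarks}
\rm
1. Theorem~\ref{th:hopf} does not require $A$ to be finite dimensional.
Thus the hypothesis $1\in P\cap H$ in \cite[Theorem 2.1]{Militaru}, called
unitarity there, holds for every invertible solution.

2. Two of the results of \cite{LS} come out as by-products. The left
coefficient space of $R^{-1}=(S\ot\Id)(R)$ is $S(P)$, and the proof of
Corollary~\ref{co:lagrange} shows that this space is $P$. By
Proposition~\ref{pr:real}, every finite dimensional Hopf algebra $L$
therefore has a bijective antipode. Next, take the solution $R$ of
Proposition~\ref{pr:real} and the module of columns $V=L^*$. Then $V^R$
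consists of the $\lambda$ with $y_{(1)}\lambda(y_{(2)})=\lambda(y)1$ for
all $y\in L$. By Theorem~\ref{th:free}, this space of integrals has
dimension one.
\end{remarks}

\section{Conclusions}
The classification needs four short arguments: the construction of $P$,
the cancellation of $T$, the realization of a given Hopf algebra, and
formula (\ref{eq:normal}). None of them uses any property of the antipode
beyond its definition.

The saving comes from a choice of sides. Earlier proofs use $R$ as a
coaction in order to identify a solution with the standard one, and this
calls for $S^{-1}$. For uniqueness, however, any normal form that depends
only on $P$ will do. We use row vectors to construct a solution and column
vectors to put an arbitrary solution in the normal form (\ref{eq:normal}).
In Hopf module terms, the latter corresponds to the coaction
$v\mapsto R^{-1}(1\ot v)$. Each of the two steps then needs only $S$.

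\end{document}
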